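\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,geometry,appendix}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\T}{\top}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\ERR}{\mathsf{ERR}_k}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\reff}{\mathsf{r^{eff}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\eU}{\widehat{\mathbf{U}}}
\newcommand{\eL}{\widehat{\mathbf{\Lambda}}}
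\newcommand{\Se}{\widehat{\mathbf{\Sigma}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bb}{\boldsymbol{\nu}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btheta}{\boldsymbol{\theta}}

\title{Optimality of the canonical basis for thresholding:\\ the Mallat--Zeitouni conjecture for two-level spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonical thresholding keeps the largest regression coefficients in the principal component basis. We ask whether another orthonormal basis could do better. For Gaussian coefficients this is the Mallat--Zeitouni conjecture on nonlinear approximation, open since 2000. We prove the conjecture, in every dimension and for every number of retained terms, for real covariance matrices with two distinct eigenvalues. This covers projections of any rank and factor models with any number of equally strong factors. The result follows from a sharp comparison theorem for Gaussian vectors with arbitrary mean and covariance. In particular, a Gaussian vector of effective rank at least $m$ is never more compressible, in any basis, than $m$ independent coordinates of equal variance. The proof reveals the coordinates in decreasing order of magnitude and bounds the rate at which they appear. The conjecture for general spectra remains open.
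\end{abstract}

\section{Introduction and Setup}

We work with the fixed design regression model
\[
\mathbb{Y}=\mathbb{X}\bbeta+\boldsymbol{\varepsilon},\qquad \mathbb{X}\in\R^{n\times d},\qquad \boldsymbol{\varepsilon}\sim\mathcal N(0,\sigma^2\Id_n),
\]
and the loss $\MSE(\widetilde\bbeta)=n^{-1}\|\mathbb{X}(\widetilde\bbeta-\bbeta)\|_2^2$. Write $\Se=n^{-1}\mathbb{X}^\T\mathbb{X}=\eU\eL^2\eU^\T$, where $\eL^2$ holds the non-zero eigenvalues $\widehat\lambda_1\ge\dots\ge\widehat\lambda_r$. \citet{SF} pass to the \emph{canonical form}
\[
\mathbb{Y}=\mathbb{Z}\btheta+\boldsymbol{\varepsilon},\qquad \mathbb{Z}=\mathbb{X}\eU\eL^{-1},\qquad \btheta=\eL\eU^\T\bbeta,
\]
and threshold the least squares coefficients $\widetilde\btheta^{LS}=n^{-1}\mathbb{Z}^\T\mathbb{Y}$. The premise is that a dense $\bbeta$ becomes compressible in these coordinates.

The canonical form is only one way to orthonormalize the design. For every orthogonal $\bO\in\R^{r\times r}$, the design $\mathbb{Z}\bO$ is orthonormal as well, with coefficients $\bO^\T\btheta$. The minimax results of \citet{SF} concern classes defined through $\btheta$, so they do not tell us which $\bO$ to use.

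For $\bv\in\R^N$ with entries ordered as $|v_{(1)}|\ge|v_{(2)}|\ge\cdots$, and for $k\geq 1$, let
\[
\ERR(\bv)=\sum_{j>k}v_{(j)}^2
\]
be the error of keeping the $k$ largest entries. In 2000, Mallat and Zeitouni conjectured that if $\bx$ has independent centered Gaussian coordinates, then
\begin{equation}\label{MZ}
\E\,\ERR(\bO^\T\bx)\ \ge\ \E\,\ERR(\bx)\qquad\text{for all orthogonal $\bO$ and all $k$};
\end{equation}
see \citet{MZ}. In words, principal components should remain optimal when the retained coordinates are chosen after seeing the data. This is Open Problem~1.1 of \citet{Bandeira}, and \citet{Kunisky} records it as still open.

\citet{MZ} proved the case $k=1$. They used \v{S}id\'ak's inequality to replace $\bO^\T\bx$ by independent coordinates with the same variances, and then applied majorization. They also report a counterexample of van Handel showing that the first step fails for $N=3$ and $k=2$. Later work allows a loss. \citet{LT} proved \eqref{MZ} up to a universal constant factor. \citet{GJL} showed that the eigenbasis retains the optimal energy up to a factor $1+O(k^{-1/2})$. Both arguments use only the one-dimensional marginals of $\bO^\T\bx$.

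When the covariance is a projection, \eqref{MZ} says that coordinate subspaces are extremal. Statements of this kind are known for volumes of sections of the cube \citep{Vaaler} and of $\ell_p$-balls \citep{MP}, and for Gaussian measures of sections of the cube \citep{BGMN}. Those proofs integrate products of functions of single coordinates, a structure that $\ERR$ lacks. Our argument is closer in spirit to the proof of Vaaler's theorem that \citet{Karasev} extracted from \citet{Rogers}, which also descends through the faces of a cube.

This paper makes three contributions.
\begin{itemize}
\item We prove a sharp lower bound on $\E\,\ERR$ for Gaussian vectors with arbitrary mean and covariance (Theorem~\ref{Th:main}). It determines the least possible error given the trace and bounds on the spectrum, whenever these are met by a two-level spectrum.
\item We deduce \eqref{MZ}, for all $N$ and $k$, when the variances take two values (Section~\ref{S:two}). Van Handel's example belongs to this class. For arbitrary spectra we obtain a sharp bound in terms of the effective rank (Section~\ref{S:rank}).
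\item We show that for designs with two non-zero eigenvalue levels, a canonical thresholding rule has the smallest average risk among all $k$-term estimators in all orthonormalizations (Section~\ref{S:opt}).
\end{itemize}
We do not prove \eqref{MZ} in general when there are three or more distinct variances. The main proofs are in Appendix~\ref{S:main}, and the lemmas they use are proved in Appendix~\ref{S:add}.

Throughout, $g,g_1,g_2,\dots$ are independent standard normal variables, independent of everything else, and $\bg$ is a vector of such variables. Their density is $\varphi$. We write $(\bv,\bw)$ for concatenation, $\preceq$ for the positive semidefinite order, and $\reff[\bC]=\Tr[\bC]/\|\bC\|$ for the effective rank.

\section{Estimators}\label{S:est}

\begin{definition}
Let $\bO\in\R^{r\times r}$ be orthogonal. It may depend on $\mathbb X$ but not on $\mathbb Y$. An estimator $\widetilde\bbeta$ is a \emph{$k$-term estimator in the basis $\bO$} if $\bO^\T\eL\eU^\T\widetilde\bbeta$ always has at most $k$ non-zero entries. The class of these estimators is denoted by $\mathcal S_k(\bO)$.
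\end{definition}

The support and the non-zero values may be arbitrary functions of the data. We compare bases under the usual model for dense coefficients with no preferred direction.

\begin{assumption}[Random coefficients]\label{A}
$\bbeta\sim\mathcal N(0,\omega^2\Id_d)$ for some $\omega>0$, independently of $\boldsymbol\varepsilon$.
\end{assumption}

Set
\[
\pi_j=\frac{\omega^2\widehat\lambda_j}{\omega^2\widehat\lambda_j+\sigma^2/n},\qquad
\overline\theta_j=\pi_j\widetilde\theta^{LS}_j,\qquad
\bG=\mathsf{diag}\big(\pi_j\omega^2\widehat\lambda_j\big),\qquad
\mathsf R_0=\frac{\sigma^2}{n}\sum_{j=1}^r\pi_j .
\]
Let $\mathsf{TOP}_k$ keep the $k$ entries of largest magnitude and set the others to zero. The canonical $k$-term estimator is
\begin{equation}\label{est}
\widehat\bbeta_k=\eU\eL^{-1}\,\mathsf{TOP}_k\big[\,\overline\btheta\,\big].
\end{equation}

\subsection{Relation to canonical thresholding and PCR}
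The estimator \eqref{est} is a weighted hard thresholding of the canonical coefficients, with the level chosen so that $k$ of them survive. Like the generalized canonical thresholding of \citet{SF}, it favors components with large eigenvalues. Principal component regression (PCR) with $k$ components also lies in $\mathcal S_k(\Id_r)$, but fixes its support in advance.

\subsection{Relation to nonlinear approximation}

\begin{proposition}\label{P:red}
Under Assumption~\ref{A}, $\overline\btheta\sim\mathcal N(0,\bG)$ and
\[
\min_{\widetilde\bbeta\in\mathcal S_k(\bO)}\E\,\MSE(\widetilde\bbeta)=\mathsf R_0+\E\,\ERR\big(\bO^\T\overline\btheta\,\big).
\]
For $\bO=\Id_r$ the minimum is attained by $\widehat\bbeta_k$.
\end{proposition}

The canonical basis is therefore optimal exactly when \eqref{MZ} holds for $\overline\btheta$.

\section{A sharp comparison theorem}\label{S:theory}

\begin{theorem}\label{Th:main}
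Let $\bv$ be a Gaussian vector in $\R^N$ with arbitrary mean, whose covariance has eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Suppose that $0\le\lambda_-<\lambda_+$ and $m\in\{0,\dots,N\}$ satisfy
\begin{equation}\label{cond}
\lambda_N\ge\lambda_-,\qquad \sum_{j=1}^N\min(\lambda_j,\lambda_+)\ \ge\ m\lambda_++(N-m)\lambda_- .
\end{equation}
Let $\bx\in\R^N$ have independent centered Gaussian coordinates, $m$ of variance $\lambda_+$ and the rest of variance $\lambda_-$. Then, for every $k\ge1$ and every square integrable random vector $\bw$ (possibly empty) independent of $\bv$ and $\bx$,
\[
\E\,\ERR(\bv,\bw)\ \ge\ \E\,\ERR(\bx,\bw).
\]
\end{theorem}

\begin{remark}[Sharpness]
Condition \eqref{cond} does not depend on the basis, and $\bx$ itself satisfies it. The bound is therefore attained for every choice of the parameters.
\end{remark}

\begin{remark}[Marginals are not enough]
The natural bound that uses only marginals is $\ERR(\bv)\ge\sum_i\min(v_i^2,t)-kt$ for $t\ge0$. For $\lambda_+=1$, $\lambda_-=0$ and $k=m-1$, the best $t$ gives $(1+o(1))\,\pi/(6m^2)$ as $m\to\infty$. The true minimum is $\E\min_{i\le m}g_i^2=(1+o(1))\,\pi/m^2$.
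\end{remark}

\subsection{Two-level spectra}\label{S:two}

\begin{corollary}\label{C:MZ}
Let $\bx\in\R^N$ have independent centered Gaussian coordinates, and let $\bv=\bO^\T\bx$ with $\bO$ orthogonal.
\begin{enumerate}[(i)]
\item If the variances take at most two values, then \eqref{MZ} holds. Moreover, for every $k\le N$ and every non-decreasing convex $\phi:[0,\infty)\to\R$,
\[
\E\sum_{j\le k}\phi\big(v_{(j)}^2\big)\ \le\ \E\sum_{j\le k}\phi\big(x_{(j)}^2\big).
\]
\item For arbitrary variances, $\E\,\ERR(\bv)\ge\E\,\ERR(\bx)$ for all $k$ if $\bO$ is block diagonal and the variances take at most two values within each block.
\end{enumerate}
\end{corollary}

The two values and their multiplicities are unrestricted. When the lower value is zero, (i) says that the $k$ largest analysis coefficients of white noise in any Parseval frame carry no more expected energy than those in an orthonormal basis.

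\subsection{Arbitrary spectra and effective rank}\label{S:rank}

Let $e(k,m)=m^{-1}\,\E\,\ERR(g_1,\dots,g_m)$.

\begin{corollary}\label{C:rank}
Let $\bv\sim\mathcal N(0,\bC)$, and let $m$ be an integer with $1\le m\le\reff[\bC]$. Then, for all orthogonal $\bO$ and all $k$,
\[
\frac{\E\,\ERR(\bO^\T\bv)}{\E\|\bv\|_2^2}\ \ge\ e(k,m).
\]
Equality holds when $\bO^\T\bC\bO$ is a multiple of a coordinate projection of rank $m$.
\end{corollary}

In \citet{SF}, a small effective rank is a sufficient condition for thresholding to work. Corollary~\ref{C:rank} goes in the other direction: the effective rank limits the relative error that $k$ terms can achieve, in any basis and any dimension.

\section{Optimality of canonical thresholding}\label{S:opt}

\begin{theorem}\label{Th:reg}
Suppose Assumption~\ref{A} holds. Let $\widetilde\bbeta\in\mathcal S_k(\bO)$ for some $k$ and some orthogonal $\bO$.
\begin{enumerate}[(i)]
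\item If $\Se$ has at most two distinct non-zero eigenvalues, then
\[
\E\,\MSE(\widetilde\bbeta)\ \ge\ \E\,\MSE(\widehat\bbeta_k).
\]
\item For every non-zero design,
\[
\frac{\E\,\MSE(\widetilde\bbeta)-\mathsf R_0}{\E\,\MSE(0)-\mathsf R_0}\ \ge\ e\big(k,\lfloor\reff[\bG]\rfloor\big).
\]
\end{enumerate}
\end{theorem}

Part (i) covers equicorrelated designs, designs made of identical equicorrelated groups that are uncorrelated with each other, and factor designs with equally strong factors. It holds for all $n$, $d$ and signal-to-noise ratios. In part (ii), $\mathsf R_0$ is the risk of the best unrestricted estimator, so the ratio is the share of the attainable improvement that $\widetilde\bbeta$ misses.

\section{Discussion}

Our proof never compares $\bv$ with independent coordinates of the same variances, which is the step that van Handel's example rules out. It tracks one number, the trace of a conditional covariance, which drops by at most one unit when a coordinate is revealed.

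The restriction to two levels enters as follows. After isotropic noise is removed, the non-zero coordinates of $\bx$ are exchangeable, so it is enough to control the total rate at which coordinates leave a shrinking cube. With three or more levels one must also control which coordinates leave, and Lemma~\ref{L:flux} does not do this. The full conjecture therefore remains open. It would also be of interest to find an analogue of Theorem~\ref{Th:reg} for the prediction error under random design.

\begin{appendices}

\section{Main proofs}\label{S:main}

The first lemma says that a Gaussian vector can put little mass on the boundary of a cube only if it has large energy inside the cube.

\begin{lemma}\label{L:flux}
Let $\by\sim\mathcal N(\bb,\bK)$ in $\R^N$ with $0\prec\bK\preceq\Id_N$, and let $Z(a)=\Prob[\|\by\|_\infty\le a]$. Then, for all $a>0$,
\[
aZ'(a)\ \ge\ \E\big[(\Tr[\bK]-\|\by\|_2^2)\,\one\{\|\by\|_\infty\le a\}\big].
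\]
\end{lemma}

Let $\xi^a$ have the law of $g$ conditioned on $|g|\le a$, with $\xi^\infty$ standard normal. Put
\[
\mu(a)=\E(\xi^a)^2,\qquad \eta(a)=1-\mu(a)=\frac{2a\varphi(a)}{\Prob[|g|\le a]} .
\]
For every continuous even function $f$, differentiation gives
\begin{equation}\label{diff}
a\,\frac{d}{da}\E f(\xi^a)=\eta(a)\big(f(a)-\E f(\xi^a)\big).
\end{equation}
In particular, $a\mu'(a)=\eta(a)(a^2-\mu(a))>0$.

Fix $h\ge0$. We will often use the elementary fact that
\begin{equation}\label{mono}
|x+\sqrt h\,g|\ \text{ is stochastically non-decreasing in }|x| .
\end{equation}
For $a\in(0,\infty]$, let $t_a(q)$ be the $q$-quantile of $(\xi^a+\sqrt h\,g)^2$, and let $\ell_a(q)=\int_0^qt_a(q')\,dq'$. By \eqref{mono}, $t_a(q)$ is non-decreasing in $a$. For finite $a$, define
\[
\Delta_a(t)=\E\min\big((a+\sqrt h\,g)^2,t\big)-\E\min\big((\xi^a+\sqrt h\,g)^2,t\big).
\]

\begin{lemma}\label{L:one}
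For all $h\ge0$, $a\in(0,\infty)$ and $q\in(0,1)$,
\[
\frac{\ell_\infty(q)-\ell_a(q)}{\eta(a)}\ \le\ \frac{\Delta_a(t_a(q))}{a^2-\mu(a)} .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{Th:main}}

\paragraph{Reduction.}
Rescale so that $\lambda_+-\lambda_-=1$, and put $h=\lambda_-$. Let $\bK$ have the same eigenvectors as the covariance of $\bv$, with eigenvalues $\min(\lambda_j,\lambda_+)-h$. By \eqref{cond}, $0\preceq\bK\preceq\Id_N$ and $\Tr[\bK]\ge m$. In distribution,
\[
\bv=\bb+\bK^{1/2}\bg'+\sqrt h\,\bg,
\]
where $\bg'$ is another standard normal vector, $\bb$ is Gaussian, and the three terms are independent. Conditioning on $\bb$, we may treat it as deterministic.

The function $\ERR^{1/2}$ is the distance to the set of $k$-sparse vectors, so it is $1$-Lipschitz. Both sides of the desired inequality are thus continuous in $(h,\bK)$. Replacing $\bK$ by $(1-\epsilon)\bK+\epsilon\Id_N$ and $h$ by $h+\epsilon$, we may assume that $\bK\succ0$ and $h>0$. We also append $k$ zeros to $\bw$, which changes neither side.

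\paragraph{States and prices.}
The numbers $h$ and $k$ are now fixed. A \emph{state} is a triple $\st=(N,m,\bw)$, where $0\le m\le N$ and $\bw$ is a square integrable random vector with at least $k$ entries, independent of everything else. For deterministic $\by\in\R^N$ and independent copies $\xi_i^a$ of $\xi^a$, let
\[
V_\st(\by)=\E\,\ERR(\by+\sqrt h\,\bg,\bw),\qquad M_\st(a)=\E\,V_\st(\xi_1^a,\dots,\xi_m^a,0,\dots,0).
\]
We must show that $\E V_\st(\by)\ge M_\st(\infty)$ for $\by\sim\mathcal N(\bb,\bK)$.

Suppose $m\ge1$. Revealing a coordinate of magnitude $a$ leads to the state
\[
\st_a=\big(N-1,\ m-1,\ (\bw,\,a+\sqrt h\,g)\big).
\]
By symmetry, $V_\st(\by)=V_{\st_a}(\by_{-i})$ whenever $|y_i|=a$, where $\by_{-i}$ omits the $i$-th coordinate. Hence \eqref{diff} gives
\begin{equation}\label{Mprime}
aM_\st'(a)=m\,\eta(a)\big(M_{\st_a}(a)-M_\st(a)\big).
\end{equation}

We next define a \emph{price} $p_\st(a)$, the rate at which the induction will convert excess energy into error. Let $q_1,\dots,q_m$ be independent and uniform on $(0,1)$, and put $U_i^a=t_a(q_i)$. Let $\mathbf W$ list the squared entries of $(\sqrt h\,g_{m+1},\dots,\sqrt h\,g_N,\bw)$. Then $M_\st(a)$ is the expected sum of all but the $k$ largest entries of $(\mathbf U^a,\mathbf W)$. Let $T_a$ be the $k$-th largest entry of $(U_2^a,\dots,U_m^a,\mathbf W)$, and set
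\[
p_\st(a)=\frac{1}{\eta(a)}\,\E\big[(U_1^\infty-U_1^a)\,\one\{U_1^a<T_a\}\big].
\]
For $m=0$, set instead
\[
p_\st(a)=\inf_{0<\|\by\|_\infty\le a}\frac{V_\st(\by)-V_\st(0)}{\|\by\|_2^2},
\]
with the value $+\infty$ if $N=0$. All prices are non-negative by \eqref{mono}.

\begin{lemma}\label{L:price}
For every state with $m\ge1$ and all $a\in(0,\infty)$:
\begin{enumerate}[(i)]
\item $(a^2-\mu(a))\,p_\st(a)\le M_{\st_a}(a)-M_\st(a)$;
\item $M_\st(a)+m\,\eta(a)\,p_\st(a)$ is non-increasing in $a$;
\item $p_\st(a)\le p_{\st_a}(a)$.
\end{enumerate}
\end{lemma}

The theorem follows from the next proposition by taking $c=0$ and letting $b\to\infty$.

\begin{proposition}\label{P:ind}
Let $\st=(N,m,\bw)$ be a state, and let $\by\sim\mathcal N(\bb,\bK)$ with $0\prec\bK\preceq\Id_N$ and $\Tr[\bK]\ge m$. For every $b\in(0,\infty)$ and every real $c\le p_\st(b)$,
\[
\E\big[V_\st(\by)-c\|\by\|_2^2\ \big|\ \|\by\|_\infty\le b\big]\ \ge\ M_\st(b)-c\,m\,\mu(b).
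\]
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$ the inequality holds pointwise, by the definition of the price. Let $m\ge1$.

\emph{Step 1: the multiplier.} Define $c(a)$ for $a\in(0,b]$ by
\begin{equation}\label{cdef}
M_\st(a)+m\,\eta(a)\,c(a)=L,\qquad\text{where } L=M_\st(b)+m\,\eta(b)\,c .
\end{equation}
This function is bounded and continuously differentiable, and $c(b)=c$. Lemma~\ref{L:price}(ii) gives $c(a)\le p_\st(a)$. Differentiating \eqref{cdef} and using \eqref{diff} and \eqref{Mprime}, we get
\begin{equation}\label{cprime}
a\,c'(a)=(a^2-\mu(a))\,c(a)-\big(M_{\st_a}(a)-M_\st(a)\big).
\end{equation}
By Lemma~\ref{L:price}(i), $c'(a)\le0$.

\emph{Step 2: the faces of the cube.} Let $B_a=\{\|\by\|_\infty\le a\}$, and put
\[
Z(a)=\Prob[B_a],\qquad I(a)=\E[V_\st(\by)\one_{B_a}],\qquad J(a)=\E[\|\by\|_2^2\one_{B_a}].
\]
If $f_i$ is the density of $y_i$, then for every continuous $H$,
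\begin{equation}\label{faces}
\frac{d}{da}\E[H(\by)\one_{B_a}]=\sum_{i=1}^N\sum_{\pm}f_i(\pm a)\,\E\big[H(\by)\one\{\|\by_{-i}\|_\infty\le a\}\ \big|\ y_i=\pm a\big].
\end{equation}
Given $y_i$, the vector $\by_{-i}$ is Gaussian. Its covariance is a Schur complement of $\bK$, so it is positive definite and bounded by $\Id_{N-1}$. Since $\bK^2\preceq\bK$, its trace is
\[
\Tr[\bK]-\frac{(\bK^2)_{ii}}{K_{ii}}\ \ge\ m-1 .
\]
Also $c(a)\le p_{\st_a}(a)$ by Lemma~\ref{L:price}(iii). The induction hypothesis for $\st_a$ therefore applies to every term of \eqref{faces} with $H=V_\st-c(a)\|\cdot\|_2^2$. On these faces $\|\by\|_2^2=a^2+\|\by_{-i}\|_2^2$, so
\begin{align}
I'(a)-c(a)J'(a)&\ge\Big(M_{\st_a}(a)-c(a)\big(a^2+(m-1)\mu(a)\big)\Big)Z'(a)\nonumber\\
&=\big(L-m\,c(a)-a\,c'(a)\big)Z'(a).\label{facebound}
\end{align}
The equality uses \eqref{cprime} and the identity $L-m\,c(a)=M_\st(a)-c(a)\,m\,\mu(a)$, which restates \eqref{cdef}.

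\emph{Step 3: integration.} Let $D(a)=I(a)-c(a)J(a)-(L-m\,c(a))Z(a)$. By \eqref{facebound},
\begin{align*}
D'(a)&=I'(a)-c(a)J'(a)-(L-m\,c(a))Z'(a)+c'(a)\big(mZ(a)-J(a)\big)\\
&\ge-c'(a)\,\big(aZ'(a)-mZ(a)+J(a)\big).
\end{align*}
The first factor is non-negative by Step~1, and the second by Lemma~\ref{L:flux}. Since $D(a)\to0$ as $a\to0$, we conclude that $D(b)\ge0$. Dividing by $Z(b)$ proves the claim.
\end{proof}

\subsection{Proof of Corollary~\ref{C:MZ}}
(i) If all variances are equal, $\bv$ and $\bx$ have the same law. Otherwise Theorem~\ref{Th:main} applies with $\lambda_\pm$ equal to the two variances, and an empty $\bw$ gives \eqref{MZ}.

Now let $\bw$ consist of $k$ copies of $\sqrt t$. The $k$ largest squared entries of $(\bv,\bw)$ sum to $kt+\sum_{j\le k}(v_{(j)}^2-t)_+$. Since $\E\|\bv\|_2^2=\E\|\bx\|_2^2$, the theorem gives the second claim for $\phi(u)=(u-t)_+$. Every non-decreasing convex $\phi$ is a constant plus a non-negative mixture of such functions.

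(ii) The blocks of $\bv$ are independent. Replace them one at a time by the corresponding blocks of $\bx$, applying Theorem~\ref{Th:main} with the remaining blocks as $\bw$. \qed

\subsection{Proof of Corollary~\ref{C:rank}}
Take $\lambda_-=0$ and $\lambda_+=\Tr[\bC]/m\ge\|\bC\|$. Then \eqref{cond} holds, and $\E\,\ERR(\bx)=\Tr[\bC]\,e(k,m)$. \qed

\subsection{Proof of Theorem~\ref{Th:reg}}
In case (i), $\bG$ has at most two distinct eigenvalues, so the claim follows from Proposition~\ref{P:red} and Corollary~\ref{C:MZ}. For (ii), note that $\E\,\MSE(0)=\omega^2\sum_j\widehat\lambda_j=\mathsf R_0+\Tr[\bG]$, and combine Proposition~\ref{P:red} with Corollary~\ref{C:rank}. \qed

\section{Additional proofs}\label{S:add}

\subsection{Proof of Proposition~\ref{P:red}}
The coordinates $\theta_j\sim\mathcal N(0,\omega^2\widehat\lambda_j)$ are independent. The statistic $\widetilde\btheta^{LS}$ is sufficient and has conditional law $\mathcal N(\btheta,\sigma^2\Id_r/n)$. The posterior mean is thus $\overline\btheta\sim\mathcal N(0,\bG)$, and the posterior covariance has trace $\mathsf R_0$. With $\widetilde\btheta=\eL\eU^\T\widetilde\bbeta$,
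\[
\E\,\MSE(\widetilde\bbeta)=\E\|\widetilde\btheta-\btheta\|_2^2=\mathsf R_0+\E\|\bO^\T\widetilde\btheta-\bO^\T\overline\btheta\|_2^2 .
\]
Over $\mathcal S_k(\bO)$, the last norm is minimized pointwise by $\bO^\T\widetilde\btheta=\mathsf{TOP}_k[\bO^\T\overline\btheta]$. \qed

\subsection{Proof of Lemma~\ref{L:flux}}
We use the following case of Theorem~5.1 of \citet{BL}: a Gaussian vector with covariance $\bK\succ0$, conditioned on a convex set of positive probability, has covariance at most $\bK$.

Let $\overline\by(\bb)$ and $\bS(\bb)$ be the mean and covariance of $\by$ given $\|\by\|_\infty\le a$. Then $0\preceq\bS(\bb)\preceq\bK$ for every $\bb$. If $f$ is the density of $\by$, then $Z(a)=a^N\int_{[-1,1]^N}f(a\mathbf u)\,d\mathbf u$. Differentiating,
\begin{align}
\frac{aZ'(a)}{Z(a)}&=N-\E\big[\by^\T\bK^{-1}(\by-\bb)\ \big|\ \|\by\|_\infty\le a\big]\nonumber\\
&=\Tr\big[\bK^{-1}(\bK-\bS)\big]+\overline\by^\T\bK^{-1}(\bb-\overline\by).\label{scale}
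\end{align}
Because $\bK^{-1}\succeq\Id_N$ and $\bK-\bS\succeq0$, the first term of \eqref{scale} is at least
\[
\Tr[\bK]-\Tr[\bS]\ \ge\ \Tr[\bK]-\E\big[\|\by\|_2^2\ \big|\ \|\by\|_\infty\le a\big].
\]

It remains to show that the second term is non-negative. The Jacobian of $\bb\mapsto\overline\by(\bb)$ is $\bS(\bb)\bK^{-1}$, and $\overline\by(0)=0$ by symmetry of the cube. Hence $\bK^{-1/2}\overline\by=\mathbf B\mathbf z$, where
\[
\mathbf z=\bK^{-1/2}\bb,\qquad \mathbf B=\int_0^1\bK^{-1/2}\bS(t\bb)\bK^{-1/2}\,dt,\qquad 0\preceq\mathbf B\preceq\Id_N .
\]
The second term equals $\mathbf z^\T\mathbf B(\Id_N-\mathbf B)\mathbf z\ge0$. \qed

\subsection{Proof of Lemma~\ref{L:one}}
We prove the inequality for $h=0$ and extend it to $h>0$ by a maximum principle.

First note that
\begin{equation}\label{env}
\ell_a(q)=\max_{t\ge0}\Big\{\E\min\big((\xi^a+\sqrt h\,g)^2,t\big)-(1-q)t\Big\},
\end{equation}
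with the maximum at $t=t_a(q)$. Derivatives in $a$ and $h$ may therefore be taken with $t$ held fixed. By \eqref{diff}, $a\,\partial_a\ell_a(q)=\eta(a)\Delta_a(t_a(q))$. The lemma is thus equivalent to
\[
G(q,h):=\ell_a(q)+\frac{\eta(a)}{\mu'(a)}\,\partial_a\ell_a(q)-\ell_\infty(q)\ \ge\ 0 .
\]

\emph{Step 1: the case $h=0$.} Let $F(s)=\Prob[|g|\le s]$ and $s=\sqrt{t_a(q)}$, so that $F(s)=qF(a)$. Then $\partial_as=q\varphi(a)/\varphi(s)$, and
\[
\rho_a(q):=\partial_at_a(q)=\frac{2q\,\varphi(a)\,s}{\varphi(s)},\qquad
\partial_a\log\rho_a(q)=-a+\frac{\varphi(a)}{F(a)}\cdot\frac{2(1+s^2)}{\eta(s)} .
\]
The last expression increases with $q$, since $s$ increases with $q$ and $\eta$ is decreasing. So for $b>a$ the ratio $\rho_b/\rho_a$ increases with $q$. The functions $\rho_a/\mu'(a)$ and $\rho_b/\mu'(b)$ are probability densities on $(0,1)$. Their distribution functions therefore satisfy
\[
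\frac{\partial_b\ell_b(q)}{\mu'(b)}\le\frac{\partial_a\ell_a(q)}{\mu'(a)} .
\]
Multiplying by $\mu'(b)$ and integrating over $b\in(a,\infty)$ gives $G(q,0)\ge0$.

\emph{Step 2: a shape inequality.} Let $h>0$, and let primes on quantile functions denote derivatives in $q$. We claim that
\begin{equation}\label{shape}
1\ \le\ \alpha:=\frac{t_\infty(q)}{t_a(q)}\ \le\ \gamma:=\frac{t_\infty'(q)}{t_a'(q)} .
\end{equation}
The first inequality follows from \eqref{mono}. For the second, let $f_a$ be the density of $|\xi^a+\sqrt h\,g|$. With $\kappa=1+1/h$,
\[
f_a(s)\propto e^{-s^2/(2h)}A(s/h),\qquad A(z)=\int_0^ae^{-\kappa x^2/2}\cosh(zx)\,dx .
\]
Integration by parts gives, for $z>0$,
\[
\frac{\kappa A'(z)}{zA(z)}=1-e^{-\kappa a^2/2}\,\frac{\int_0^a\cosh(zx)\,dx}{A(z)} .
\]
The last fraction is the mean of $e^{\kappa x^2/2}$ under the density proportional to $e^{-\kappa x^2/2}\cosh(zx)$ on $[0,a]$. Its derivative in $z$ is the covariance of two increasing functions, $e^{\kappa x^2/2}$ and $x\tanh(zx)$, and so is non-negative. Thus $A'(z)/(zA(z))$ is non-increasing, and $\log f_a(s)$ is concave in $s^2$.

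Let $s_0=\sqrt{t_a(q)}$, and let $f$ be the half-normal density whose $q$-quantile is $s_0$. Since $\log(f_a/f)$ is concave in $s^2$, the set $\{f_a\ge f\}$ is an interval. The two densities have equal mass on $(0,s_0)$ and equal mass on $(s_0,\infty)$, so this interval meets both and contains $s_0$. Hence $s_0f_a(s_0)\ge s_0f(s_0)$. Now $s_0f_a(s_0)=2t_a(q)/t_a'(q)$. By scale invariance, $s_0f(s_0)=2t_\infty(q)/t_\infty'(q)$. This proves \eqref{shape}.

\emph{Step 3: evolution in $h$.} For $h>0$ and $q\in(0,1)$, all the functions involved are smooth. Applying the heat equation to \eqref{env} gives
\[
\partial_h\ell_a(q)=q-s_0f_a(s_0)=q-\frac{2t_a(q)}{t_a'(q)},
\]
and the same holds for $a=\infty$. Put $\widetilde t=t_a+(\eta(a)/\mu'(a))\,\partial_at_a$. Differentiating the last display in $a$, we obtain
\[
\partial_hG=\frac{2t_\infty}{t_\infty'}-\frac{2t_a}{t_a'}\Big(1+\frac{\widetilde t}{t_a}-\frac{\widetilde t\,'}{t_a'}\Big).
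\]
At an interior minimum of $q\mapsto G(q,h)$ we have $\widetilde t=t_\infty$ and $\widetilde t\,'\ge t_\infty'$. At such a point, \eqref{shape} yields
\begin{equation}\label{maxp}
\partial_hG\ \ge\ \frac{2t_a}{t_a'}\Big(\frac\alpha\gamma-1-\alpha+\gamma\Big)=\frac{2t_a}{t_a'}\cdot\frac{(\gamma-1)(\gamma-\alpha)}{\gamma}\ \ge\ 0 .
\end{equation}

\emph{Step 4: conclusion.} Fix $h_0>0$. Each of $\ell_a$, $\ell_\infty$ and $\partial_a\ell_a=\eta(a)\Delta_a(t_a(q))/a$ extends to $(q,h)\in[0,1]\times[0,h_0]$ as a function that is continuous in each variable separately. Each is non-decreasing in $q$; for the last one this follows from \eqref{mono}. They are therefore jointly continuous, and so is $G$. Moreover, $G(0,h)=0$ and
\[
G(1,h)=(\mu(a)+h)+\eta(a)-(1+h)=0 .
\]
Suppose that, for some $\epsilon>0$, the function $G+\epsilon h$ has a negative minimum on this rectangle. By the boundary values and Step~1, the minimum is attained at a point with $0<q<1$ and $h>0$. There $\partial_hG\le-\epsilon$, which contradicts \eqref{maxp}. Letting $\epsilon\to0$ gives $G\ge0$. \qed

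\subsection{Proof of Lemma~\ref{L:price}}
We use the following identity. If an entry $u\ge0$ is added to a list of non-negative numbers whose $k$-th largest entry is $T$, the sum of all but the $k$ largest entries increases by $\min(u,T)$.

(i) By this identity, $M_{\st_a}(a)-M_\st(a)=\E\,\Delta_a(T_a)$. The variable $T_a$ is independent of $q_1$. Given $T_a=t>0$, choose $q$ with $t_a(q)=t$. Then
\[
\E\big[(U_1^\infty-U_1^a)\one\{U_1^a<t\}\big]=\ell_\infty(q)-\ell_a(q).
\]
Apply Lemma~\ref{L:one} and average over $T_a$. The event $T_a=0$ contributes zero to both sides.

(ii) Let $\mathcal D(a)$ be the set of positions of all but the $k$ largest entries of $(\mathbf U^a,\mathbf W)$. Ties within $\mathbf W$ are broken by a fixed rule, and other ties have probability zero. Let $Q(a)$ be the sum of the entries of $(\mathbf U^\infty,\mathbf W)$ over the positions in $\mathcal D(a)$. By exchangeability of the $q_i$,
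\[
M_\st(a)+m\,\eta(a)\,p_\st(a)=\E\,Q(a).
\]
Let $a<b$. The entries of $\mathbf U^a$ and $\mathbf U^b$ are in the same order, and $\mathbf U^a\le\mathbf U^b$ entrywise. So $\mathcal D(b)$ is obtained from $\mathcal D(a)$ by removing some positions $i$ of $\mathbf U$ and inserting equally many positions $j$ of $\mathbf W$. At level $b$, each such $i$ is kept and each such $j$ is discarded, so $W_j\le U_i^b\le U_i^\infty$. Hence $Q(b)\le Q(a)$ almost surely.

(iii) Suppose first that $m\ge2$. Passing from $\st$ to $\st_a$ replaces one entry $(\xi^a+\sqrt h\,g)^2$ of the list defining $T_a$ by $(a+\sqrt h\,g)^2$. By \eqref{mono}, this makes $T_a$ stochastically larger. Since $U_1^\infty\ge U_1^a$, the price does not decrease.

Now let $m=1$. Then $T=T_a$ is the $k$-th largest squared entry of $(\sqrt h\,g_2,\dots,\sqrt h\,g_N,\bw)$. Put
\[
\psi(u)=\E\min\big((\sqrt u+\sqrt h\,g)^2,T\big).
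\]
This function is concave. Indeed, let $\varphi_h$ be the density of $\sqrt h\,g$. For $x=\sqrt u>0$ and fixed $t$,
\begin{align*}
\frac{d}{du}\E\min\big((\sqrt u+\sqrt h\,g)^2,t\big)&=\int_0^{\sqrt t}\frac zx\big(\varphi_h(z-x)-\varphi_h(z+x)\big)\,dz\\
&=\Prob\big[(x+\sqrt h\,g_1)^2+hg_2^2+hg_3^2\le t\big],
\end{align*}
by the formula for the non-central chi density with three degrees of freedom. This probability is non-increasing in $x$ by \eqref{mono}.

Let $\varsigma=(\psi(a^2)-\psi(0))/a^2$. By concavity, for $0\le u\le a^2$,
\begin{equation}\label{chords}
\psi(a^2)-\psi(u)\le\varsigma\,(a^2-u),\qquad \psi(u)-\psi(0)\ge\varsigma\,u .
\end{equation}
We have $M_{\st_a}(a)-M_\st(a)=\psi(a^2)-\E\,\psi((\xi^a)^2)$. Part (i) and the first inequality in \eqref{chords} therefore give $p_\st(a)\le\varsigma$.

It remains to show that $p_{\st_a}(a)\ge\varsigma$, which is trivial if $N=1$. Otherwise take $\by\in[-a,a]^{N-1}$, and change the argument of $V_{\st_a}$ from $0$ to $\by$ one coordinate at a time. The $i$-th increment is
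\[
\E\int_0^{T_i}\Big(\Prob\big[(y_i+\sqrt h\,g)^2>t\big]-\Prob\big[hg^2>t\big]\Big)\,dt ,
\]
where $T_i$ is the $k$-th largest of the other squared entries. Those entries are the entries of $\bw$ and $N-1$ independent variables of the form $x+\sqrt h\,g$, one of which has $x=a$. By \eqref{mono}, $T_i$ is stochastically at least $T$, and the integrand is non-negative. So the increment is at least $\psi(y_i^2)-\psi(0)$, which is at least $\varsigma\,y_i^2$ by \eqref{chords}. Summing over $i$ gives $V_{\st_a}(\by)-V_{\st_a}(0)\ge\varsigma\|\by\|_2^2$, as required. \qed

\end{appendices}

\end{document}
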